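\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\title{Genus zero varieties with arbitrary finite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every finite group is the fundamental group of a smooth complex projective variety of general type with no nonzero holomorphic form of positive degree. In fact, for every $n$ we construct a single simply connected variety with $\chi(\OO)=n$ on which all groups of order $n$ act freely. We also prove that every smooth projective variety is dominated by a finite \'etale cover of a variety with no such forms.
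\end{abstract}
\maketitle

\section{Introduction}

\noindent Let us say that a smooth complex projective variety $X$ has \emph{genus zero} if $H^0(X,\Omega^p_X)=0$ for all $p>0$. By Hodge symmetry this means that $X$ is $\OO$-acyclic, and for a surface it means $p_g=q=0$. Since the examples of Enriques, Godeaux and Campedelli, the fundamental group has been the main invariant used to tell such varieties from rational ones, and from each other. Which groups can occur is one of the guiding questions of the subject, see \cite{survey}.

\noindent For surfaces few finite groups are possible. Those which are not of general type give only subgroups of $\PGL(2)$, and the minimal ones of general type form finitely many families. Each new group has required a construction of its own. For instance, following Beauville \cite{Be}, Bini, Favale, Neves and Pignatelli \cite{BFNP} find four groups of order $16$ acting freely on Calabi--Yau hypersurfaces in $(\PP^1)^4$. Two of these groups preserve a surface with $\chi(\OO)=16$, and so produce surfaces of genus zero. Recently Borisov and Rito \cite{BR} obtained a group of order $4000$.

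\noindent In higher dimension there are more examples. One can take products, or imitate Godeaux and divide the Fermat hypersurface of prime degree $p\geq 5$ in $\PP^{p-2}$ by $\ZZ_p$. The question is then whether the absence of holomorphic forms, by itself, puts any restriction on a finite fundamental group. Serre \cite{Se} showed that every finite group $G$ acts freely on a simply connected complete intersection $Y$, but he uses equations of large degree and his quotients have many holomorphic forms. To get genus zero, the number $\chi(\OO_Y)$, which is always a multiple of $|G|$, must be exactly $|G|$. There is a local result in this direction, due to Koll\'ar \cite{Klinks}: every finite group is the fundamental group of the dual complex of a rational singularity. We know of no earlier construction of smooth projective examples for general $G$.

\smallskip
\noindent We show that there is no restriction: \emph{every finite group is the fundamental group of a variety of general type and genus zero} (Corollary \ref{cor:main}). One variety serves for all groups of a given order. Namely, for each $n\geq 2$ we construct a simply connected variety $Y_n$ of general type with an action of the symmetric group $S_n$, such that the holomorphic forms of $Y_n$ make up the permutation representation $\CC^n$, and permutations without fixed letters act without fixed points (Theorem \ref{thm:main}). A finite group then acts freely on $Y_n$ if and only if its order divides $n$.

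\noindent Our tools also produce infinite groups. The orbifold fundamental group of any Galois cover of a rational variety is the fundamental group of a variety of general type and genus zero (Theorem \ref{thm:orb}). It follows that every smooth projective variety is dominated by a finite \'etale cover of a variety of genus zero (Corollary \ref{cor:dom}). For covers of $\PP^1$ the same groups are classically realized by logarithmic transforms of rational elliptic surfaces \cite{Do}, which are the model for this part.

\smallskip
\noindent Here is an outline of the construction. We let an extension $\Gamma$ of $S_n$ act on a projective toric variety, in such a way that the elements which are nontrivial in $S_n$ have finitely many fixed points. The group theory behind this is an argument of Scoppola \cite{Sc} and of Malestein and Putman \cite{MP}. We then pass to a non-Galois cover of degree $n$ whose sheets over those points are permuted by $S_n$. Its equations are those of the deformations of the $n$ coordinate axes, used by Polishchuk \cite{Po} in the study of pointed rational curves.

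\noindent This cover has many holomorphic forms, and the main task is to get rid of all but $n-1$ of those of positive degree. We arrange for an extra cyclic symmetry of large order $e$. The forms are controlled by their traces, which have weights between $0$ and $e-1$. So only weight $0$ survives in the quotient, and this part can be computed.

\smallskip
\noindent We work over $\CC$, and varieties are irreducible. The dimension of $Y_n$ is very large and grows with $n$; nothing is claimed in a fixed dimension.

\section{Automorphisms of a torus}

\subsection{Representations without fixed vectors}\ \newline
The first lemma is essentially \cite[Section 2]{MP}, see also \cite{Sc}. We include its short proof.

\begin{lem}\label{lem:p}
Let $R$ be a finitely generated free group and let $p$ be a prime. There is a nonzero complex representation $\rho_p$ of $R$, whose image is a finite $p$-group, such that $\rho_p(w)$ does not have the eigenvalue $1$ whenever the class $[w]\in H_1(R,\FF_p)$ is nonzero.
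\end{lem}

\begin{proof}
Put $V=H_1(R,\FF_p)$ and let $q>\dim V$ be a power of $p$. In the truncated tensor algebra $\bigoplus_{i=0}^qV^{\otimes i}$, the elements with constant term $1$ form a finite $p$-group $P$, and $C=1+V^{\otimes q}$ is a central subgroup. Send each free generator $w$ of $R$ to $1+[w]\in P$. Then every $w\in R$ goes to $1+[w]$ plus higher terms, so $w^q$ goes to $1+[w]^{\otimes q}$.

Embed $V$ linearly in the field with $p^q$ elements. The norm to $\FF_p$ is a form of degree $q$ on $V$, hence equals $v\mapsto\ell(v^{\otimes q})$ for some linear form $\ell$ on $V^{\otimes q}$. Let $\rho_p$ be the representation of $P$ induced by the character $1+u\mapsto\exp(2\pi i\,\ell(u)/p)$ of $C$. If $[w]\neq0$, then $\rho_p(w)^q$ is a scalar different from $1$.
\end{proof}

From now on $n\geq2$ is fixed.

\begin{prop}\label{prop:lattice}
There are a finite group $\Gamma$, whose order has the same prime divisors as $n!$, a surjection $\Gamma\to S_n$, $\gamma\mapsto\bar\gamma$, and a nonzero $\Gamma$-lattice $M$ such that:
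\begin{enumerate}
\item if $\bar\gamma$ has order $o>1$, then $\gamma^o$ does not have the eigenvalue $1$ on $M$;
\item $M\otimes\QQ$ is irreducible, of even dimension, and has trivial determinant.
\end{enumerate}
\end{prop}

\begin{proof}
Write $S_n=\Phi/R$ with $\Phi$ free and finitely generated. Let $\gamma\in\Phi$ have order $o>1$ in $S_n$, and let $p$ be a prime dividing $o$. We claim that $[\gamma^o]\neq0$ in $H_1(R,\FF_p)$. The group $\langle\gamma,R\rangle$ is free, so its map to $\langle\gamma,R\rangle/R=\ZZ/o\ZZ$ lifts to $\ZZ$. The lift sends $R$ into $o\ZZ$ and $\gamma$ to an integer $u\equiv1 \pmod o$. Since $ou\notin po\ZZ$, the claim follows.

Let $\rho=\bigotimes_{p\leq n}\rho_p$. A product of roots of unity of coprime orders is $1$ only if every factor is $1$. So $\rho(\gamma^o)$ does not have the eigenvalue $1$. The same applies to all conjugates of $\gamma$, hence $\gamma^o$ does not have the eigenvalue $1$ in $\Ind_R^\Phi\rho$.

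Let $\Gamma$ be the quotient of $\Phi$ by $R\cap\ker\Ind_R^\Phi\rho$. It is finite, and its order involves only primes $p\leq n$. Choose an irreducible rational representation of $\Gamma$ whose complex constituents are Galois conjugate to a constituent of $\Ind_R^\Phi\rho$, and let $M$ be an invariant lattice in it. Then (1) holds.

If $\bar\gamma\neq1$, then $\gamma^2$ does not have the eigenvalue $1$: apply (1) to $\gamma$ if $o$ is even, and to $\gamma^2$ if $o$ is odd. Thus $\gamma$ has no real eigenvalue, so $M$ has even rank and $\det\gamma=1$. These elements generate $\Gamma$.
\end{proof}

We write $N$ for the kernel of $\Gamma\to S_n$.

\subsection{The torus $T$ and the function $a$}\ \newline
Set
$$k=n!+1,\qquad e=n(k-1)+1 .$$
Then $n\leq k<e$, $e\geq5$, and $e$ is prime to $|\Gamma|$. Let $\mu_e$ be the group of $e$-th roots of unity.

Fix a $\Gamma$-invariant Euclidean norm on $M\otimes\mathbb R$ and a real number $\varepsilon>0$, which will later be taken small. On $T_M=\Hom(M,\CC^*)$ consider the Laurent polynomial $f(z)=\varepsilon\sum_v z^v$, where $v$ runs over the shortest nonzero vectors of $M$. Define
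$$T=\prod_{\zeta\in\mu_e}T_M,\qquad a\colon T\to\Aff^1,\qquad a(z)=\sum_{\zeta\in\mu_e}\zeta\,f(z_\zeta).$$
The group $\Gamma$ acts diagonally on $T$, and $\xi\in\mu_e$ acts by $(\xi z)_\zeta=z_{\xi^{-1}\zeta}$. The two actions commute. Let $r=\dim T$, an even number $\geq10$, and let $\omega$ be a nonzero translation invariant $r$-form on $T$. Let $\Delta$ be the Newton polytope of $a$.

\begin{lem}\label{lem:a}\
\begin{enumerate}
\item The form $\omega$ is invariant under $\Gamma\times\mu_e$. Moreover $a(\gamma z)=a(z)$, $a(\xi z)=\xi a(z)$ and $a(1)=0$.
\item The origin is an interior point of $\Delta$, and every other lattice point of $\Delta$ is a vertex.
\item The map $a$ is surjective, its critical locus has codimension at least $2$, and it has at least $e+1$ critical values.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the definitions and Proposition \ref{prop:lattice}(2).

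(2) The exponents of $a$ are the shortest nonzero vectors of the orthogonal sum $M^{\oplus e}$. They are stable under $-1$, and they span $M^{\oplus e}\otimes\QQ$ since $M\otimes\QQ$ is irreducible. The second assertion holds because a Euclidean ball is strictly convex.

(3) No $a-s$ is a monomial, so $a$ is surjective. The critical locus of $a$ is the product of $e$ copies of that of $f$. On the maximal compact subgroup of $T_M$ the function $f$ is real and nonconstant. Its maximum $f_+$ and its minimum $f_-$ there are distinct critical values of $f$. Hence $0=\sum_\zeta\zeta f_+$ and the $e$ numbers $\zeta(f_--f_+)$ are critical values of $a$.
\end{proof}

Let $\overline T$ be the projective toric variety of $\Delta$. The group $\Gamma\times\mu_e$ acts on it.

\section{Fundamental groups and holomorphic forms for the pencil $a$}

Let $Z\to\overline T$ be a projective resolution, isomorphic over $T$, on which $a$ becomes a morphism $a\colon Z\to\PP^1$. We denote by $D=a^*(\infty)$ the polar divisor and by $F=a^{-1}(s)$ a general fibre. We do not know that $a$ is nondegenerate with respect to $\Delta$, so we study $F$ directly.

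\subsection{Fundamental groups}\ \newline
The following standard facts will be used freely. The fundamental group of a smooth variety is a quotient of that of any dense Zariski open subset. A rational map of smooth projective varieties induces a homomorphism of fundamental groups, which is an isomorphism if the map is birational. Resolutions can be chosen equivariant for a finite group and isomorphic over the smooth locus \cite[Chapter 3]{Kres}.

\begin{lem}\label{lem:pi}
Let $V,V_1,V_2$ and $B$ be smooth projective varieties.
\begin{enumerate}
\item If a morphism $V\to B$ has a rational section and simply connected general fibre, then $\pi_1(V)\cong\pi_1(B)$.
\item Let $V_1,V_2$ be simply connected, with morphisms to $\PP^1$ which have sections. Then the fibre product over a small Zariski open subset $U\subset\PP^1$ is irreducible, and its smooth projective models are simply connected.
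\item If a finite group $H$ acts on $V$ and fixes a point, and $Q$ is a resolution of $V/H$, then $\pi_1(V)\to\pi_1(Q)$ is surjective.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Over a small open subset of $B$ the map is a fibre bundle, and the section induces an isomorphism on fundamental groups. So the section induces a surjection $\pi_1(B)\to\pi_1(V)$, and this has a left inverse.

(2) Since there are sections, the fibres are connected. Over $U$ the fibre product is a fibre bundle which contains copies of $V_1|_U$ and $V_2|_U$ meeting along a section. These two copies generate its fundamental group. In a smooth projective model, the contribution of $V_i|_U$ factors through $\pi_1(V_i)=1$.

(3) Paths in $V/H$ lift to $V$, so loops based at the image of the fixed point lift to loops. Resolving quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kshaf}.
\end{proof}

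\begin{lem}\label{lem:section}
The morphism $a\colon Z\to\PP^1$ has a section, and $F$ is connected and simply connected.
\end{lem}

\begin{proof}
Let $g_1,g_2$ be nonconstant regular functions on tori $T_1,T_2$. We show that $g_1+g_2$ has a section on any projective compactification of $T_1\times T_2$ on which it is a morphism. For a suitable $m>0$ there are points $\sigma_i(u)\in T_i\bigl(\CC((u))\bigr)$ with $g_1(\sigma_1)=u^{-m}$ and $g_2(\sigma_2)=-u^{-m}$: parametrize a branch of a curve along which $g_i$ has a pole. If $s$ is an indeterminate, then $g_1+g_2$ takes the value $s$ at
$$\bigl(\sigma_1(u),\ \sigma_2(u(1-su^m)^{-1/m})\bigr).$$
So the generic fibre has a point over $\CC(s)((u))$. Being proper, it has a point over $\CC(s)$.

This applies to $a$, which therefore has a section and connected fibres. As $e\geq4$, we can also write $a=a'+a''$, where both $a'$ and $a''$ involve at least two of the $e$ summands. Then $a'$ and $s-a''$ have sections, and $F$ is birational to their fibre product. Now apply Lemma \ref{lem:pi}(2).
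\end{proof}

\subsection{Holomorphic forms}\ \newline
A facet of $\Delta$, with primitive inner normal $u$, gives a prime divisor of $\overline T$. Call $E_u\subset Z$ its strict transform. Along $E_u$ the function $a$ has a pole of order $c_u=-\min_\Delta u>0$, the form $da$ has a pole of order $c_u+1$, and $\omega$ has a simple pole.

\begin{prop}\label{prop:fibre}
We have $H^0(F,\Omega_F^q)=0$ for $0<q<r-1$, and every holomorphic $(r-1)$-form on $F$ is a multiple of $\omega/da$. In particular $\Gamma$, which acts birationally on $F$, fixes all holomorphic forms on $F$.
\end{prop}

\begin{proof}
Let $\beta\in H^0(F,\Omega^q_F)$ with $q>0$. We first check that its Gysin image in $H^{q+2}(Z,\CC)$ is zero, that is, $\int_F\beta\wedge\kappa=0$ for all $\kappa\in H^{2r-2-q}(Z,\CC)$. Let $h$ be an ample class on $Z$. By the hard Lefschetz theorem, $\kappa|_F=h^{r-1-q}\kappa'$ with $\kappa'\in H^q(F,\CC)$ invariant under monodromy. By the global invariant cycle theorem \cite[4.1.1]{De}, $\kappa'$ is the restriction of a class on $Z$. As $Z$ is rational, $\kappa'$ has no component of type $(0,q)$, and the integral vanishes.

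By the residue sequence, $\beta$ is then the residue of some $\psi\in H^0(Z,\Omega_Z^{q+1}(\log F))$. Global logarithmic forms are closed \cite[3.2.14]{De}, so $d\psi=0$. On $T$ write
$$(a-s)\psi=\sum_m z^m\theta_m,$$
a finite sum over characters $m$, with $\theta_m$ a translation invariant $(q+1)$-form.

Since $\psi$ is regular along $E_u$, this sum has a pole of order at most $c_u$ there. Take monomial coordinates $w_1,\dots,w_r$ in which $E_u$ is generically given by $w_1=0$. Distinct characters cannot cancel, and $\theta_m$ has a simple pole along $E_u$ exactly when the contraction $\iota_u\theta_m$ is nonzero. Therefore, if $\theta_m\neq0$, then $u(m)\geq-c_u$, and in case of equality $\iota_u\theta_m=0$.

The inequalities say that $m\in\Delta$. If $m$ is a vertex, the normals of the facets through $m$ span the dual space, and so $\theta_m=0$. By Lemma \ref{lem:a}(2) we are left with $\psi=\theta_0/(a-s)$. Now $d\psi=0$ gives $da\wedge\theta_0=0$, hence $d\log z^v\wedge\theta_0=0$ for every vertex $v$. Since the vertices span, either $\theta_0=0$, or $q+1=r$ and $\theta_0\in\CC\omega$.
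\end{proof}

For $m\geq1$, let $\EE_m$ be the vector space with basis
$$a^j\quad(0\leq j\leq m),\qquad a^{j-1}da\quad(1\leq j\leq m-1),\qquad a^j\omega\quad(0\leq j\leq m-1).$$
In each case we call $j$ the \emph{weight}. An element $\xi\in\mu_e$ multiplies a form of weight $j$ by $\xi^j$.

\begin{prop}\label{prop:poles}
If $1\leq m<e$, then $\bigoplus_qH^0(Z,\Omega^q_Z(mD))\subset\EE_m$.
\end{prop}

\begin{proof}
Let $\theta$ be a $q$-form which is regular outside $D$. We use Proposition \ref{prop:fibre} and the exact sequence
$$0\to\Omega_F^{q-1}\xrightarrow{\,da\wedge\,}\Omega^q_Z|_F\to\Omega^q_F\to0$$
on the general fibre. They show that $\theta=0$ if $2\leq q\leq r-2$. If $q=0,1$ or $r$, they show that $\theta$ equals $g(a)$, $g(a)da$ or $g(a)\omega$ for a rational function $g$. By Lemma \ref{lem:a}(3), regularity on $T$ forces $g$ to be a polynomial. If the poles of $\theta$ are bounded by $mD$, then the pole order along one divisor $E_u$ gives the stated bounds on $\deg g$.

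There remains $q=r-1$. By the case $q=r$ we have $da\wedge\theta=g(a)\omega$ with $g$ a polynomial, and the pole order along $E_u$ gives $\deg g\leq m+1\leq e$. But $g$ vanishes at all critical values of $a|_T$, and there are at least $e+1$ of them. Thus $g=0$, which means that $\theta$ maps to zero in $\Omega_F^{r-1}$. Since $H^0(F,\Omega_F^{r-2})=0$, we get $\theta=0$.
\end{proof}

\section{A cover of degree $n$}

\subsection{Equations}\ \newline
On $T^n$, with coordinates $z_1,\dots,z_n$ and function field $K$, put $a_i=a(z_i)$, $b_i=1/a_i$ and
$$c_i=(a_1\cdots a_n)^k\,b_i\prod_{l\neq i}(b_i-b_l),\qquad \alpha_{ij}=\frac{c_i}{b_i-b_j}\quad(i\neq j).$$
Each $\alpha_{ij}$ is a homogeneous polynomial in $a_1,\dots,a_n$ of degree $nk-(n-1)=e$. It has degree at most $k$ in each variable and, since $k\geq n$, it is divisible by $a_1\cdots a_n$.

In the rational function field $K(t)$ set
$$x_i=\frac{c_i}{t-b_i},\qquad y=x_1+\dots+x_n .$$
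Then $[K(t):K(y)]=n$, and partial fractions give
\begin{equation}\label{eq:rel}
x_ix_j=-\alpha_{ji}x_i-\alpha_{ij}x_j\quad(i\neq j),\qquad
x_i^2=yx_i+\sum_{j\neq i}(\alpha_{ji}x_i+\alpha_{ij}x_j).
\end{equation}
Let $\partial_y$ be the $K$-derivation of $K(t)$ with $\partial_yy=1$, and put
$$\phi_j=-\frac{\partial_yt}{t-b_j}.$$

\begin{lem}\label{lem:dual}
The elements $x_1,\dots,x_n$ and $\phi_1,\dots,\phi_n$ are dual bases of $K(t)$ over $K(y)$ for the trace form.
\end{lem}

\begin{proof}
For general $s$, the value of $\Tr(x_i\phi_j)$ at $y=s$ is minus the sum of the residues of
$$\frac{x_i}{y-s}\cdot\frac{dt}{t-b_j}$$
at the roots of $y(t)=s$. The function $x_i/(y-s)$ vanishes at $t=\infty$ and takes the value $\delta_{il}$ at $t=b_l$. So the only other residue is $\delta_{ij}$, at $t=b_j$. The residue theorem gives $\Tr(x_i\phi_j)=\delta_{ij}$.
\end{proof}

Let $W$ be the spectrum of the subring $\OO(T^n)[x_1,\dots,x_n]$ of $K(t)$. Its function field is $K(t)$, so $W$ is rational. By \eqref{eq:rel} and Lemma \ref{lem:dual}, this ring is free over $\OO(T^n)[y]$ with basis $1,x_1,\dots,x_{n-1}$. Take one more copy of $T$, with coordinate $z_0$, and define
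$$Y^\circ=\{(z_0,w)\in T\times W:\ y(w)=1+a(z_0)\}\subset T^{n+1}\times\Aff^n .$$
The projection $Y^\circ\to T^{n+1}$ is finite and flat of degree $n$. Since the generic fibre of $a$ is geometrically integral, $Y^\circ$ is integral.

The group $\Gamma\times\mu_e$ acts on $Y^\circ$. If $g=\bar\gamma$, the element $(\gamma,\xi)$ sends the point with coordinates $z_0,z_i,x_i$ ($1\leq i\leq n$) to the point with coordinates
$$\gamma z_0,\qquad \xi\gamma z_{g^{-1}(i)},\qquad x_{g^{-1}(i)} .$$
Indeed, $c_i$ is homogeneous of degree $e-1$ in the $a_l$, so this action is induced by $t\mapsto\xi^{-1}t$.

Let $Y$ be an equivariant resolution of the normalization of $\overline T^{\,n+1}$ in the function field of $Y^\circ$, isomorphic over the smooth locus. We take $\varepsilon$ so small that
\begin{equation}\label{eq:small}
|1+a(z_0)|>2n\max_{i\neq j}|\alpha_{ij}|
\end{equation}
on the maximal compact subgroup of $T^{n+1}$.

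\subsection{Fixed points and fundamental group}

\begin{prop}\label{prop:free}\
\begin{enumerate}
\item If $\bar\gamma\neq1$, the fixed points of $(\gamma,\xi)$ on $\overline T^{\,n+1}$ are torsion points of $T^{n+1}$.
\item If $\bar\gamma$ fixes no letter, then $(\gamma,\xi)$ has no fixed point on $Y$.
\item The group $N\times\mu_e$ fixes a point of $Y$.
\item $Y$ is simply connected.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $o$ be the order of $\bar\gamma$. The character lattice of $T^{n+1}$ is a sum of copies of $M$, and $(\gamma,\xi)^{oe}$ acts as $\gamma^{oe}$ on each of them. Since $e$ is prime to $|\Gamma|$, Proposition \ref{prop:lattice} shows that $(\gamma,\xi)$ does not have the eigenvalue $1$. So its fixed points in $T^{n+1}$ form a finite subgroup. If it had a fixed point in the boundary, it would preserve a proper face of $\Delta^{n+1}$. It would then fix the barycentre of that face, which is a nonzero vector.

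(2) By (1), a fixed point on $Y$ gives a fixed point on $Y^\circ$ at which \eqref{eq:small} holds. Choose $i$ with $|x_i|\geq|y|/n>0$, and let $j=\bar\gamma(i)\neq i$. Then $x_j=x_i$, and \eqref{eq:rel} gives $x_i=-\alpha_{ij}-\alpha_{ji}$. This contradicts \eqref{eq:small}.

(3) All $\alpha_{ij}$ vanish at $1\in T^n$. For $s\neq0$, the fibre of $W\to T^n\times\Aff^1$ over $(1,s)$ has length $n$. It is contained in the scheme $\{x_ix_j=0\ (i\neq j),\ \sum x_i=s\}$, which consists of $n$ reduced points. So the two coincide, and $W$ is \'etale over $(1,s)$. Taking $s=1$, we see that $Y^\circ$ is smooth at the points over $1\in T^{n+1}$. These points are fixed by $N\times\mu_e$.

(4) By the proof of (3), the points $z=1$, $x=(s,0,\dots,0)$ with $s\neq0$ lie in the smooth locus of $W$. They give a section of $y$ on a smooth projective model of $W$. The map $1+a\colon Z\to\PP^1$ has a section by Lemma \ref{lem:section}. Both varieties are rational and $Y$ is birational to their fibre product, so Lemma \ref{lem:pi}(2) applies.
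\end{proof}

\subsection{Invariant holomorphic forms}\ \newline
Recall that under a proper, surjective and generically finite morphism of smooth varieties, the trace of a regular form is regular. In particular, if the target is projective and rational, holomorphic forms of positive degree have trace zero. Let $\omega_i$ and $D_i$ be the pull-backs of $\omega$ and $D$ from the $i$-th factor of $Z^{n+1}$, for $0\leq i\leq n$.

\begin{prop}\label{prop:forms}
Every $\mu_e$-invariant holomorphic form $\eta$ of positive degree on $Y$ can be written as
$$\eta=\Bigl(\sum_{i=1}^n\lambda_i\phi_i\Bigr)\,\omega_0\wedge\dots\wedge\omega_n,\qquad\lambda_i\in\CC,\quad\sum_{i=1}^n\lambda_i=0 .$$
\end{prop}

\begin{proof}
Replace $Y$ by a smooth projective model with a morphism to $Z^{n+1}$; we only need the group to act on function fields. Let $\Tr$ be the trace to $Z^{n+1}$, and put $\theta_i=\Tr(x_i\eta)$. Then $\Tr\eta=0$, and $\eta=\sum\phi_i\theta_i$ by Lemma \ref{lem:dual}.

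\smallskip
\emph{Step 1: the poles of $\theta_i$.} Let $\delta$ be a local equation of the divisor $D_0+k(D_1+\dots+D_n)$. The functions $\delta y$ and $\delta\alpha_{ij}$ are regular. Multiplying \eqref{eq:rel} by $\delta^2$, we see that the module spanned by $1,\delta x_1,\dots,\delta x_n$ over the local regular functions is a ring. Hence the $\delta x_i$ are integral, and so regular on the corresponding open subset of $Y$. Therefore $\delta\theta_i$ is regular. The K\"unneth formula and Proposition \ref{prop:poles} now give
$$\theta_i\in\EE_1\otimes\EE_k^{\otimes n}.$$
The first factor has basis $1,y,\omega_0$. So $\theta_i=\theta_i'+y\theta_i''+\omega_0\wedge\vartheta_i$, with $\theta_i',\theta_i'',\vartheta_i\in\EE_k^{\otimes n}$.

\smallskip
\emph{Step 2: the factor $z_0$.} We obtain
$$\eta=\eta_0+\omega_0\wedge\eta_1,\qquad\eta_1=\sum_j\phi_j\vartheta_j,$$
where $\eta_0$ and $\eta_1$ are forms on $T^n$ with coefficients in $K(t)$. On such forms write $d=d'+dy\wedge\partial_y$, so that $d'y=0$. Holomorphic forms on $Y$ are closed, hence
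$$0=d\eta=d'\eta_0+dy\wedge\partial_y\eta_0+\omega_0\wedge d'\eta_1 .$$
The three terms have degrees $0$, $1$ and $r$ in the differentials of $z_0$, so each of them vanishes. From $\partial_y\eta_0=0$ we see that $\eta_0$ has coefficients in $K$. Then $\Tr\eta=0$ gives $\eta_0=0$. Thus $\theta_i=\omega_0\wedge\vartheta_i$, and $d'\eta_1=0$.

\smallskip
\emph{Step 3: two closed forms.} Fix $i$. Near $t=b_i$ we have
$$y=\frac{c_i}{t-b_i}-\sum_{j\neq i}\alpha_{ji}+O(t-b_i).$$
Solving for $t$ embeds $K(t)$ in $K((1/y))$, with
$$t-b_i=\frac{c_i}{y}\Bigl(1-\frac1y\sum_{j\neq i}\alpha_{ji}+O(y^{-2})\Bigr).$$
Modulo $y^{-3}$, this gives $\phi_i=y^{-1}-y^{-2}\sum_{j\neq i}\alpha_{ji}$, and $\phi_j=y^{-2}\alpha_{ij}$ for $j\neq i$. Hence
$$\eta_1=y^{-1}\vartheta_i+y^{-2}\kappa_i+O(y^{-3}),\qquad\kappa_i:=\sum_{j\neq i}(\alpha_{ij}\vartheta_j-\alpha_{ji}\vartheta_i).$$
Derivations of $K(y)$ extend uniquely to $K(t)$, so $d'$ acts on this series coefficient by coefficient. We conclude that $\vartheta_i$ and $\kappa_i$ are closed.

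\smallskip
\emph{Step 4: weights.} Expand $\vartheta_i$ in the product basis of $\EE_k^{\otimes n}$. No term has $a_l^k$ as its $l$-th factor. Indeed, the differential of such a term contains a product whose $l$-th factor is $a_l^{k-1}da_l$. Since $a^{k-1}da\notin\EE_k$, no other term of $\vartheta_i$ contributes that product, and $\vartheta_i$ would not be closed.

So every factor has weight at most $k-1$, and the total weight of each term lies between $0$ and $n(k-1)=e-1$. Now $\vartheta_i$ is $\mu_e$-invariant, because $x_i$, $\eta$ and $\omega_0$ are. Hence all weights are $0$, that is,
$$\vartheta_i=\sum_{I\subset\{1,\dots,n\}}\lambda_{i,I}\,\omega_I,\qquad\omega_I=\bigwedge_{l\in I}\omega_l,\quad\lambda_{i,I}\in\CC .$$

\smallskip
\emph{Step 5: only the full set $I$ occurs.} We have $\kappa_i=\sum_IP_{i,I}\,\omega_I$, where
$$P_{i,I}=\sum_{j\neq i}(\alpha_{ij}\lambda_{j,I}-\alpha_{ji}\lambda_{i,I})\in\CC[a_1,\dots,a_n].$$
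The forms $da_l\wedge\omega_I$ with $l\notin I$ have distinct multidegrees. So $d\kappa_i=0$ implies that $P_{i,I}$ is independent of $a_l$ for every $l\notin I$. As it is also divisible by $a_l$, it vanishes whenever $I$ is a proper subset. Dividing by $(a_1\cdots a_n)^k$, we get for such $I$ the polynomial identity
$$\sum_{j\neq i}\Bigl(\lambda_{j,I}\,b_i\prod_{l\neq i,j}(b_i-b_l)-\lambda_{i,I}\,b_j\prod_{l\neq i,j}(b_j-b_l)\Bigr)=0 .$$
Setting $b_j=1$ for one index $j\neq i$, and all other variables equal to $0$, we find $\lambda_{i,I}=0$.

Therefore $\theta_i=\lambda_i\,\omega_0\wedge\dots\wedge\omega_n$ with $\lambda_i\in\CC$. Finally, $\sum\theta_i=y\Tr\eta=0$.
\end{proof}

\section{Varieties of general type}

We first observe that general type can always be achieved, at the price of four more dimensions.

\begin{prop}\label{prop:gt}
Let a finite group $H$ act on a smooth projective variety $Q$ of positive dimension. There are a smooth projective $H$-variety $Q'$ of general type and an equivariant surjective morphism $Q'\to Q$, which induces isomorphisms on fundamental groups and on holomorphic forms.
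\end{prop}

\begin{proof}
Let $L$ be the pull-back of a very ample line bundle on $Q/H$, chosen so that $K_Q+L$ is ample. By Bertini's theorem, a general section of $L^2$ coming from $Q/H$ has smooth zero divisor $B$. The associated double cover $\widehat Q\to Q$ has ample canonical class. It carries an action of $H$ commuting with the covering involution.

Let $S$ be a simply connected surface of general type with $p_g=q=0$ \cite{Ba}, and put $P=\widehat Q\times S\times S$. Let $\tau$ act on $P$ by the covering involution and by exchanging the two copies of $S$. Its fixed locus is the product of $B$ with the diagonal, which is smooth of codimension $3$. Blow it up, call $E$ the exceptional divisor, and let $Q'$ be the quotient by $\tau$.

Then $Q'$ is smooth, and $K_{Q'}$ pulls back to $K_P+E$, which is big. The holomorphic forms on $Q'$ are the $\tau$-invariant ones on $P$, and by the K\"unneth formula these are the forms on $Q$. The general fibre of $Q'\to Q$ is $S\times S$, and a point of the diagonal gives a rational section. Lemma \ref{lem:pi}(1) completes the proof.
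\end{proof}

\begin{thm}\label{thm:main}
For every $n\geq2$ there is a simply connected smooth projective variety $Y_n$ of general type, with an action of $S_n$, such that:
\begin{enumerate}
\item a permutation which fixes no letter has no fixed point on $Y_n$;
\item $\bigoplus_{p\geq0}H^0(Y_n,\Omega^p_{Y_n})$ is the permutation representation $\CC^n$, and the forms of positive degree all have the same even degree.
\end{enumerate}
In particular $\chi(\OO_{Y_n})=n$.
\end{thm}

\begin{proof}
Let $Q$ be an $S_n$-equivariant resolution of $Y/(N\times\mu_e)$. By Proposition \ref{prop:free}(3),(4) and Lemma \ref{lem:pi}(3), it is simply connected. If $g\in S_n$ has a fixed point on $Q$, then some lift $(\gamma,\xi)$ of $g$ has a fixed point on $Y$. So (1) holds for $Q$, by Proposition \ref{prop:free}(2).

Holomorphic forms on $Q$ pull back injectively to $\mu_e$-invariant holomorphic forms on $Y$. The form $\omega_0\wedge\dots\wedge\omega_n$ is invariant under $\Gamma\times\mu_e$, because $r$ is even. The $\phi_i$ are permuted in the same way as the dual basis $x_i$. By Proposition \ref{prop:forms}, all forms of positive degree on $Q$ therefore have the even degree $(n+1)r=\dim Q$, and they form a subrepresentation of $\{\lambda\in\CC^n:\sum\lambda_i=0\}$. This gives
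$$1\leq\chi(\OO_Q)=1+p_g(Q)\leq n .$$
An $n$-cycle generates a group of order $n$ acting freely on $Q$, so $n$ divides $\chi(\OO_Q)$. Hence $p_g(Q)=n-1$, and (2) holds for $Q$.

Take for $Y_n$ the variety $Q'$ of Proposition \ref{prop:gt}.
\end{proof}

\begin{cor}\label{cor:main}
A finite group acts freely on $Y_n$ if and only if its order divides $n$. Every finite group is the fundamental group of a smooth projective variety of general type and genus zero.
\end{cor}

\begin{proof}
The order of a group acting freely divides $\chi(\OO_{Y_n})=n$. Conversely, if $|G|$ divides $n$, then $G$ acts freely on $\{1,\dots,n\}$, hence on $Y_n$.

If $|G|=n$, the action on the letters is also transitive. The $G$-invariant part of $\CC^n$ is then a line, so the only invariant holomorphic forms on $Y_n$ are the constants. Thus $Y_n/G$ is of general type, has genus zero, and has fundamental group $G$. The trivial group is given by \cite{Ba}.
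\end{proof}

We now turn to infinite groups. If a finite group $G$ acts faithfully on a smooth projective variety $V$, let $\pi_1^{\rm orb}(V/G)$ be the group of all lifts of elements of $G$ to the universal cover of $V$. It is an extension of $G$ by $\pi_1(V)$.

\begin{thm}\label{thm:orb}
Assume that $V/G$ is rational, of dimension $m>0$. Then there is a smooth projective variety $X$ of general type and genus zero with $\pi_1(X)\cong\pi_1^{\rm orb}(V/G)$. The \'etale cover of $X$ corresponding to $\pi_1(V)$ maps onto $V$.
\end{thm}

\begin{proof}
Embed $G$ in some $S_n$ and let $\Gamma_G\subset\Gamma$ be its preimage. Choose a birational identification of $V/G$ with $\Aff^m$ such that an invariant open subset $V^\circ\subset V$ is a $G$-torsor over a Zariski neighbourhood $U$ of $0$. Let $A=(a,\dots,a)\colon T^m\to\Aff^m$. For small $\varepsilon$, the map $A$ sends the maximal compact subgroup of $T^m$ into $U$.

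The fibre product $R^\circ=V^\circ\times_{\Aff^m}T^m$ is a $G$-torsor over $A^{-1}(U)$. It is irreducible, since the generic fibre of $A$ is geometrically irreducible. Let $R$ be a $(G\times\Gamma_G)$-equivariant resolution of its closure in $V\times\overline T^{\,m}$, isomorphic over $R^\circ$. Note that $R^\circ$ is the whole preimage of $A^{-1}(U)$ in $R$. Up to birational equivalence over $V$, the map $R\to V$ is a pull-back of $Z^m\to(\PP^1)^m$. By Lemmas \ref{lem:section} and \ref{lem:pi}(1), it induces an isomorphism $\pi_1(R)\cong\pi_1(V)$.

Let $\Gamma_G$ act on $R$ diagonally, through $\gamma\mapsto(\bar\gamma,\gamma)$. If $\bar\gamma\neq1$, then, as in Proposition \ref{prop:free}(1), the fixed points of $\gamma$ on $\overline T^{\,m}$ are torsion points of $T^m$. Any fixed point on $R$ would thus lie in $R^\circ$, which is impossible since $G$ acts freely on $V^\circ$. On the other hand, $N$ fixes the points over $1\in T^m$.

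So $G$ acts freely on an equivariant resolution $Q$ of $R/N$. In the sequence $\pi_1(R)\to\pi_1(Q)\to\pi_1(V)$, the first map is surjective by Lemma \ref{lem:pi}(3), and the composition is bijective. Hence $\pi_1(Q)\cong\pi_1(V)$.

We claim that $\{1\}\times\Gamma_G$ fixes every holomorphic form on $R$. Let $P$ be a general fibre of $R\to V$. The bundle $\Omega^p_R|_P$ has an invariant filtration whose graded pieces are direct sums of copies of the bundles $\Omega^q_P$. Since $P$ is birational to a product of general fibres of $a$, the group acts trivially on their sections, by Proposition \ref{prop:fibre}. Being finite, it acts trivially on $H^0(P,\Omega^p_R|_P)$, and the claim follows.

A holomorphic form on $R$ which is invariant under the diagonal action is therefore invariant under $G\times\{1\}$. It is then $1/|G|$ times the pull-back of its trace to the rational variety $Z^m$, so it vanishes if its degree is positive. Thus $Q/G$ has genus zero.

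Let $Q'$ be given by Proposition \ref{prop:gt}, and put $X=Q'/G$. The morphism $Q'\to V$ is surjective and equivariant, and induces an isomorphism on fundamental groups. Hence $\pi_1(X)\cong\pi_1^{\rm orb}(V/G)$.
\end{proof}

\begin{cor}\label{cor:dom}
For every smooth projective variety $V_0$ there are a variety $X$ of general type and genus zero, a finite \'etale cover $X'\to X$, and a surjective morphism $X'\to V_0$.
\end{cor}

\begin{proof}
We may assume $m=\dim V_0>0$. Apply Theorem \ref{thm:orb} to an equivariant resolution of the Galois closure of a finite morphism $V_0\to\PP^m$.
\end{proof}

\begin{remark}
Two questions are left open. We do not know whether there is one dimension in which all finite groups occur; it would have to be at least $3$. Also, the generalized Bloch conjecture predicts $CH_0(X)=\ZZ$ for all the varieties of genus zero constructed here, and we have not proved this.
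\end{remark}

\end{document}
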